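# A one-page proof of the Armendáriz–Loulakis condensation theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Armendáriz and Loulakis proved that in a supercritical zero range process, the sites other than the most occupied one are asymptotically i.i.d. in total variation. Earlier proofs either quote a local large deviation theorem or prove one by truncation, an exponential moment bound and a case analysis. We replace that step by one short induction on the number of sites. The whole proof uses only symmetry, dominated convergence and the law of large numbers.

## 1. The theorem

Let $W$ be a strictly positive probability mass function on $\mathbb N_0=\{0,1,2,\dots\}$ such that

$$
W(k)\sim w(k)\quad(k\to\infty),\qquad\text{where } w(x)=c\,x^{-b}\ \text{ for } x>0,\quad c>0,\quad b>2. \tag{1}
$$

Its mean $m=\sum_k kW(k)$ is finite. Let $X_1,X_2,\dots$ be independent with law $W$, and let $\nu^n$ be the law of $(X_1,\dots,X_n)$. Put

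$$
S_0=0,\qquad S_n=X_1+\dots+X_n,\qquad p_n(s)=\mathbb P(S_n=s).
$$

Let $\mu^{N,L}$ be the law of $(X_1,\dots,X_L)$ conditioned on $S_L=N$. Let $T$ exchange the last coordinate of a vector with its first maximal coordinate. Write $Q^{N,L}$ for the law of the first $L-1$ coordinates under $\mu^{N,L}\circ T^{-1}$.

**Theorem 1.** *If $N=N(L)$ satisfies $\liminf_{L\to\infty}N/L>m$, then*

$$
\lim_{L\to\infty}\ \sup_{A\subseteq\mathbb N_0^{L-1}}\big|Q^{N,L}(A)-\nu^{L-1}(A)\big|=0 .
$$

For the zero range process with jump rates $g(k)=1+b/k$, $b>2$, the critical one-site measure is

$$
W(k)\ \propto\ \prod_{j=1}^k\frac1{g(j)}=\frac{\Gamma(b+1)\,k!}{\Gamma(k+b+1)}\sim\Gamma(b+1)\,k^{-b}.
$$

So (1) holds, $m$ is the critical density $\rho_c$, and $\mu^{N,L}$ is the invariant measure with $N$ particles on $L$ sites. Taking $N/L\to\rho>\rho_c$ gives the main theorem of Armendáriz and Loulakis [2, Theorem 1], for every $b>2$ and every supercritical density.

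## 2. Previous proofs and what is new

Großkinsky, Schütz and Spohn [10] proved convergence of finite-dimensional marginals. Ferrari, Landim and Sisko [9] treated fixed $L$ with $N\to\infty$. The difficulty in Theorem 1 is the upper bound, with the sharp constant, in

$$
p_L(N)\sim L\,w(N-mL). \tag{2}
$$

The proofs I know obtain it in one of two ways.

* **By quoting it.** The original proof [2] takes (2) from work of Nagaev, Tkachuk and Baltrūnas. The later proof in [3] covers locally subexponential laws and relies on estimates of the form (2), such as those of Denisov, Dieker and Shneer [8]. Kortchemski [13] follows this route for regularly varying laws. Kortchemski and Vetter [14] do so at the boundary exponent $b=2$, using estimates of Berger [6].

* **By truncation.** The simplest self-contained proof I know is Janson's [11, Theorem 19.34], stated in terms of order statistics. Addario-Berry [1] gives an exposition in a special case, and Kerriou and Mörters [12] extend the method. One splits $\{S_L=N\}$ into four events: one macroscopic summand of the right size, one of the wrong size, at least two, or none. Each is estimated separately. For the last, one truncates the summands and estimates their exponential moment at a parameter of order $(\log L)/L$, tuned together with the truncation level.

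**What is new** is the proof of the sharp upper bound, Lemma 2 below. It is an induction whose step is a three-line computation. There is no counting of large summands, no exponential moment or concentration inequality, and no central or local limit theorem. No moment beyond the first is used, and all $b>2$ are treated at once. The estimate (2) comes out as a by-product.

The induction rests on the classical size-bias identity for sums (see [5]). Arratia and Baxendale [4] iterate a size-bias inequality to obtain light tail bounds when the size-bias coupling is bounded. Induction on the number of summands is familiar from Kesten's bound for subexponential laws, which loses a factor $1+\varepsilon$ at each step. The induction below loses nothing, and I have not found it in the literature. In passing from the lemma to the theorem, I use the exchange argument of [2] and the observation in [3] that a one-sided comparison suffices.

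## 3. The proof

**Lemma 2.** *Fix $a>m$ and $K>1$. For all sufficiently large $L$,*

$$
p_n(s)\le KL\,w(s-an)\qquad\text{for all integers } 0\le n\le L \text{ and } s>an. \tag{3}
$$

*Proof.* Fix $\theta\in(0,1)$ with $\theta^{1-b}<K$. There is $x_0>0$ such that, for all real $x\ge x_0$,

$$
\sum_{0\le k\le\theta x}kW(k)\,w(x-k)\le a\,w(x)
\qquad\text{and}\qquad
\sup_{k>\theta x}kW(k)\le Kx\,w(x). \tag{4}
$$

Indeed, $w(x-k)/w(x)$ is at most $(1-\theta)^{-b}$ for $k\le\theta x$, and tends to $1$ for each fixed $k$. By dominated convergence, the sum divided by $w(x)$ tends to $m<a$. Since $t\,w(t)$ decreases, the supremum is at most $(1+o(1))\,\theta x\,w(\theta x)=(\theta^{1-b}+o(1))\,x\,w(x)$.

Fix any $L\ge1/w(x_0)$. We prove (3) by induction on $n$. For $n=0$ its left side is zero. Let $1\le n\le L$ and put $x=s-an>0$. If $x<x_0$, then $KL\,w(x)\ge1$ and there is nothing to prove.

Suppose $x\ge x_0$. By symmetry,

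$$
s\,p_n(s)=\mathbb E[S_n;\,S_n=s]=n\,\mathbb E[X_n;\,S_n=s]=n\sum_{k\ge0}kW(k)\,p_{n-1}(s-k).
$$

For $k\le\theta x$ we have $(s-k)-a(n-1)>x-k>0$, so the induction hypothesis gives $p_{n-1}(s-k)\le KL\,w(x-k)$. For $k>\theta x$ we use only $\sum_k p_{n-1}(s-k)\le1$. By (4) and $n\le L$,

$$
\begin{aligned}
s\,p_n(s)&\le nKL\sum_{0\le k\le\theta x}kW(k)\,w(x-k)+n\sup_{k>\theta x}kW(k)\\
&\le KL\,w(x)\,(an+x)\\
&=KL\,w(x)\,s .
\end{aligned}
$$

Dividing by $s>0$ completes the induction. ∎

*Proof of Theorem 1.* Put $y=N-mL$, and fix $\varepsilon>0$ with $y\ge\varepsilon L$ for all large $L$. For $\delta\in(0,1)$, apply Lemma 2 with $a=m+\delta\varepsilon$, $K=1+\delta$, $n=L$ and $s=N$. Since $N-aL\ge(1-\delta)y$, it gives $p_L(N)\le(1+\delta)L\,w((1-\delta)y)$ for large $L$. As $\delta$ is arbitrary,

$$
\limsup_{L\to\infty}\frac{p_L(N)}{L\,w(y)}\le1. \tag{5}
$$

Let $\xi\in\mathbb N_0^{L-1}$ and $r=N-\sum_i\xi_i$. Define

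$$
f_L(\xi)=\frac{L\,W(r)}{p_L(N)}\quad\text{if } r>\max_i\xi_i,\qquad f_L(\xi)=0\quad\text{otherwise}.
$$

In the first case, exchanging the last coordinate of $(\xi,r)$ with the $i$-th, for $i=1,\dots,L$, gives $L$ distinct configurations. Each is sent to $(\xi,r)$ by $T$, and each has $\mu^{N,L}$-probability $\nu^{L-1}(\xi)W(r)/p_L(N)$. Hence $Q^{N,L}(\xi)\ge f_L(\xi)\,\nu^{L-1}(\xi)$ for all $\xi$. Writing $F_L=f_L(X_1,\dots,X_{L-1})$, we get

$$
\nu^{L-1}(A)-Q^{N,L}(A)\le\mathbb E\big[(1-F_L)^+\big]\qquad\text{for every }A. \tag{6}
$$

Applied to the complement of $A$, this bounds the opposite difference too.

By the strong law of large numbers, almost surely $S_n/n\to m$. Then $X_n/n\to0$, and so $\max_{i<L}X_i=o(L)$, while

$$
R_L:=N-S_{L-1}=y+o(L)\sim y .
$$

Thus, almost surely, $R_L>\max_{i<L}X_i$ for all large $L$, and $W(R_L)\sim w(y)$. By (5), $\liminf F_L\ge1$ almost surely. The right side of (6) therefore tends to $0$ by bounded convergence. ∎

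## 4. Two by-products

Both results below are known, and neither is needed for Theorem 1.

**The local large deviation theorem.** Summing $Q^{N,L}(\xi)\ge f_L(\xi)\,\nu^{L-1}(\xi)$ over $\xi$ gives $\mathbb E F_L\le1$, that is,

$$
\frac{p_L(N)}{L\,w(y)}\ \ge\ \mathbb E\Big[\frac{W(R_L)}{w(y)};\ R_L>\max_{i<L}X_i\Big].
$$

By Fatou's lemma, the right side has lower limit at least $1$. Together with (5), this proves (2), which is the result quoted as Proposition 1 in [2].

**Regularly varying weights.** Theorem 1 remains true if (1) is replaced by the assumption that $W$ has finite mean and $W(k)\sim\ell(k)k^{-b}$, with $\ell$ slowly varying and $b\ge2$. This includes the boundary exponent studied in [14].

We use one standard fact [7, Theorem 1.5.3]: if $h$ is locally bounded and regularly varying with negative index, then $\sup_{t\ge x}h(t)\sim h(x)$. Apply it to $h(x)=\lceil x\rceil W(\lceil x\rceil)$ and set

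$$
w(x)=\frac1x\,\sup_{k\ge x}kW(k),\qquad x>0 .
$$

Then $W(k)\sim w(k)$, both $w(x)$ and $x\,w(x)$ are positive and nonincreasing, and $w(\lambda x)/w(x)\to\lambda^{-b}$ for each $\lambda>0$. By monotonicity, also $w(x')\sim w(x)$ whenever $x'\sim x\to\infty$.

These are the only properties of $w$ used in Section 3. The one change is in the justification of (4), where the dominating constant $(1-\theta)^{-b}$ becomes $2(1-\theta)^{-b}$, valid for large $x$.

The closing remarks of [2] also sketch variants for stretched exponential weights and for $N/L\to\rho_c$. These are separate from its main theorem and are not treated here.
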